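\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{repgenus}{Theorem~\ref{theorem:genus}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Gonality and linear sections]{Gonality of Dehn fillings and linear sections of representation varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper $M$ is a complete, orientable hyperbolic 3-manifold of finite volume with two cusps. We fix a framing of the second cusp, and let $M(-,r)$ be the result of filling that cusp along the slope $r=p/q$, where $p$ and $q$ are coprime.

The characters of the representations $\pi_1(M(-,r))\rightarrow \SL_2(\C)$ form an affine algebraic set $X(M(-,r))$ (see \S\ref{section:charvar}). When $M(-,r)$ is hyperbolic, $X_0(M(-,r))$ stands for any \emph{canonical component}, that is, any irreducible component through the character of a discrete faithful representation. By a theorem of Thurston, this is a curve (see \cite{Shalen}). For an irreducible curve $C$, let $g(C)$ be its geometric genus and $\gamma(C)$ its \emph{gonality}, the least degree of a non-constant rational function on $C$.

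Our purpose is to give a short proof of the main theorem of Petersen and Reid \cite[Theorem 1.1]{PR}.

\begin{thm}[Petersen--Reid]\label{theorem:main}
Let $M$ be a two-cusped hyperbolic 3-manifold of finite volume. There is a constant $c$, depending only on $M$, such that
\[ \gamma(X_0(M(-,r)))\leq c \]
for every $r$ for which $M(-,r)$ is hyperbolic.
\end{thm}

The only earlier proof that we know of is the original one. It uses a theorem of Dunfield \cite{Dunfield} to replace $X_0(M(-,r))$ by its restriction to the boundary, and the hyperbolic Dehn surgery theorem to relate almost all of these curves to finitely many surfaces. It then treats separately the possible patterns of geometric isolation of the cusps \cite{NR}. The projections that arise are controlled by resolution of singularities, Stein factorization and weak factorization, and one case also uses the Brill--Noether bound.

None of these tools is needed here. The proof rests on one observation: \emph{once the trace of the core curve is fixed, the Dehn filling relations are linear in the matrix entries.} This follows from the Cayley--Hamilton theorem. The slope affects only the coefficients of these linear equations, so we are always looking at a linear section of one fixed algebraic set. B\'ezout's theorem bounds the number of components of such a section, and this bounds the degree of a trace function.

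The constant is explicit: it is the degree of $R(M)\times\SL_2(\C)$, where $R(M)$ is the representation variety in the coordinates of \S\ref{section:charvar}. No slopes have to be set aside, and the same bound holds for every one-dimensional component of $X(M(-,r))$, canonical or not.

The method also bounds the genus. Put $h(r)=\max\{|p|,|q|\}$.

\begin{thm}\label{theorem:genus}
There is a constant $c'$, depending only on $M$ and the framing, such that $g(X_0(M(-,r)))\leq c'\cdot h(r)$ whenever $M(-,r)$ is hyperbolic.
\end{thm}

In \cite[Corollary 1.3]{PR} this genus is bounded by a multiple of $h(r)^2$ under a homological hypothesis, and the optimality of quadratic growth is left open. Examples of Baker and Petersen \cite{BP} show that linear growth does occur. Theorem~\ref{theorem:genus} is proved in \S\ref{section:genus}, and nothing in that section is used for Theorem~\ref{theorem:main}.

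\section{Acknowledgements}

The choice of the core curve is due to Petersen and Reid. In the last remark of \cite[\S 6]{PR} they point out that, when neither cusp is geometrically isolated from the other, their map of bounded degree is an eigenvalue of the core. Expressing peripheral eigenvalues as powers of that eigenvalue is a standard device (see for instance \cite{GJ}). The Cayley--Hamilton formula for the powers of a matrix is classical, and is applied to triangular peripheral matrices in \cite[\S 6]{PR}. B\'ezout's theorem is used in \cite[\S 7]{PR}, for a hypersurface whose degree grows with $h(r)$. What we add is to carry the whole matrix of the core as a variable, so that only hyperplanes occur.

\section{Algebraic Geometry and a Preliminary Lemma}\label{section:AG}

\subsection{Preliminaries}

Algebraic sets are taken over $\C$, with the Zariski topology. The degree of an irreducible affine variety is that of its projective closure. For any algebraic set $V\subset\C^N$, we let $d(V)$ be the sum of the degrees of its irreducible components, of all dimensions. In particular, $V$ has at most $d(V)$ components.

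We use B\'ezout's theorem in the following form \cite[Theorem I.7.7]{Hartshorne}. If $Y$ is an irreducible projective variety of positive dimension and $H$ is a hyperplane not containing $Y$, then the degrees of the components of $Y\cap H$, counted with positive integer multiplicities, add up to the degree of $Y$.

\subsection{Gonality}

Let $x$ be a non-constant regular function on an irreducible affine curve $C$. Its degree is $\deg x=[\C(C):\C(x)]$, so $\gamma(C)\leq \deg x$ by definition. Since we are in characteristic zero, all but finitely many fibers of $x$ consist of exactly $\deg x$ points.

\subsection{Key Lemma}

A point of a set $Z\subset\C^n$ is \emph{isolated} if it is open in $Z$.

\begin{lemma}\label{lemma:count}
Let $V\subset\C^N$ be an algebraic set, $L\subset \C^N$ an affine subspace, and $t:\C^N\rightarrow\C^n$ a polynomial map. Then $t(V\cap L)$ has at most $d(V)$ isolated points.
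\end{lemma}

\begin{proof}
If $Y$ is a component of $V$ and $H$ is a hyperplane, then $d(Y\cap H)\leq d(Y)$. This is trivial if $Y$ is a point or lies in $H$, and follows from B\'ezout's theorem otherwise. Summing over $Y$ gives $d(V\cap H)\leq d(V)$. As $L$ is an intersection of hyperplanes, $V\cap L$ has at most $d(V)$ components.

The preimage in $V\cap L$ of an isolated point of $t(V\cap L)$ is non-empty, open and closed, so it contains a component. Distinct points have disjoint preimages, and the lemma follows.
\end{proof}

\section{Character Varieties and Dehn Filling}\label{section:charvar}

\subsection{Coordinates}

For a group element $\alpha$, let $I_\alpha$ be the function $\rho\mapsto\tr\rho(\alpha)$, which we also regard as a function of the character of $\rho$. We recall the construction of the character variety \cite[\S1.4]{CS}. A finitely generated group has elements $\alpha_1,\dots,\alpha_n$ such that every $I_\alpha$ is a polynomial in $I_{\alpha_1},\dots,I_{\alpha_n}$. For any such list, the map $(I_{\alpha_1},\dots,I_{\alpha_n})$ identifies the set of characters with a closed algebraic subset of $\C^n$. This is the character variety, and up to isomorphism it does not depend on the list.

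Fix such a list for $\pi_1(M)$, once and for all. After enlarging it, we may assume that it generates $\pi_1(M)$ and that $\alpha_1$ and $\alpha_2$ are the meridian and longitude of the second cusp. Recording a representation $\rho$ by the matrices $A_i=\rho(\alpha_i)$ realizes the representation variety $R(M)$ as an algebraic subset of $\C^{4n}$.

\begin{definition}\label{definition:V}
Let
\[ V=R(M)\times\SL_2(\C)\subset\C^{4n+4}, \]
and define $t:\C^{4n+4}\rightarrow\C^n$ by $t(A_1,\dots,A_n,K)=(\tr A_1,\dots,\tr A_n)$.
\end{definition}

Neither $V$ nor $t$ depends on $r$.

\subsection{The Core Curve}

Let $\kappa$ be the class of the core of the solid torus attached in forming $M(-,r)$. The peripheral group $\langle\alpha_1,\alpha_2\rangle\cong\Z^2$ maps onto the fundamental group of the solid torus, with kernel generated by $\alpha_1^p\alpha_2^q$. For a suitable orientation of the core, it therefore sends $\alpha_1$ to $\kappa^{-q}$ and $\alpha_2$ to $\kappa^p$. By van Kampen's theorem, $\pi_1(M(-,r))$ is obtained from $\pi_1(M)$ by adding the generator $\kappa$ and the relations $\alpha_1=\kappa^{-q}$ and $\alpha_2=\kappa^p$. With $K=\rho(\kappa)$, its representation variety is
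\begin{equation}\label{eqn:R}
R_r=\{(A_1,\dots,A_n,K)\in V : A_1=K^{-q},\ A_2=K^{p}\}.
\end{equation}
The group $\pi_1(M(-,r))$ is also a quotient of $\pi_1(M)$. Hence all of its trace functions, including $I_\kappa$, are polynomials in the $I_{\alpha_i}$, and
\begin{equation}\label{eqn:X}
X(M(-,r))=t(R_r).
\end{equation}

\section{Gonality of Dehn Fillings}\label{section:gonality}

\subsection{Linearity of the Filling Relations}

Define the Chebyshev polynomials $f_k(z)$, for $k\in\Z$, by $f_0=0$, $f_1=1$ and $f_{k+1}+f_{k-1}=zf_k$. If $K\in\SL_2(\C)$ has trace $z$, then $K^{k+1}+K^{k-1}=zK^k$ by the Cayley--Hamilton theorem. Induction in both directions from $k=0,1$ gives
\begin{equation}\label{eqn:CH}
K^k=f_k(z)K-f_{k-1}(z)I \qquad (k\in\Z),
\end{equation}
where $I$ is the identity matrix. This holds for every $z$, including $z=\pm2$.

\begin{lemma}\label{lemma:linear}
For every slope $r$ and every $z\in\C$ there is an affine subspace $L_{r,z}\subset\C^{4n+4}$ such that
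\[ R_r\cap\{\tr K=z\}=V\cap L_{r,z}. \]
\end{lemma}

\begin{proof}
By \eqref{eqn:R} and \eqref{eqn:CH}, the left side is cut out of $V$ by the equations
\[ \tr K=z,\qquad A_1=f_{-q}(z)K-f_{-q-1}(z)I,\qquad A_2=f_p(z)K-f_{p-1}(z)I. \]
As $z$ is fixed, these have degree one in the entries of $A_1$, $A_2$ and $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}

\begin{proof}
Let $r$ be any slope and let $C$ be any one-dimensional irreducible component of $X=X(M(-,r))$. We show that $\gamma(C)\leq d(V)$. Let $X'$ be the union of the other components of $X$, so that $C\cap X'$ is finite.

Let $\beta$ be the first element of the list $\kappa,\alpha_1,\dots,\alpha_n$ for which $I_\beta$ is non-constant on $C$. There is one, because the $I_{\alpha_i}$ are the coordinates. Choose $w\in\C$ so that the fiber
\[ F=\{\chi\in C: I_\beta(\chi)=w\} \]
has exactly $\deg (I_\beta|_C)$ points and misses $X'$. This excludes only finitely many $w$. Either $\beta=\kappa$ or $I_\kappa$ is constant on $C$, so $I_\kappa$ takes a single value $z$ on $F$. Put
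\[ Z=\{\chi\in X: I_\kappa(\chi)=z,\ I_\beta(\chi)=w\}. \]
Then $Z\cap C=F$, so $Z$ is the disjoint union of the finite set $F$ and the closed set $Z\cap X'$. Every point of $F$ is therefore isolated in $Z$.

Since $\rho(\beta)$ is one of the matrices $K,A_1,\dots,A_n$, the equation $\tr\rho(\beta)=w$ defines a hyperplane $H\subset\C^{4n+4}$. By \eqref{eqn:X} and Lemma~\ref{lemma:linear},
\[ Z=t(V\cap L_{r,z}\cap H). \]
Lemma~\ref{lemma:count} now gives
\[ \gamma(C)\leq \deg(I_\beta|_C)=|F|\leq d(V). \]
When $M(-,r)$ is hyperbolic we may take $C=X_0(M(-,r))$, which proves the theorem with $c=d(V)$.
\end{proof}

\begin{remark}
Hyperbolic geometry enters only in the last sentence, to guarantee that $X_0(M(-,r))$ is a curve. The bound for one-dimensional components holds, with the same proof, for the fillings of a torus boundary component of any compact connected 3-manifold.
\end{remark}

\begin{remark}
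If two cusps are filled, the traces of both cores must be fixed to make the relations linear, and one of these traces need not be constant on the fibers of the other. The argument has to stop here, since the double twist knots have unbounded gonality \cite[\S9.2]{PR}.
\end{remark}

\section{Genus}\label{section:genus}

For the genus we need two more classical results. The first is the general B\'ezout inequality: $d(Y_1\cap Y_2)\leq d(Y_1)\,d(Y_2)$ for any algebraic sets $Y_1,Y_2\subset\C^N$ \cite[Theorem 1]{Heintz}. The second is Riemann's inequality \cite[\S3.11]{Stichtenoth}: if $x$ and $u$ are non-constant functions on an irreducible curve $C$ and $\C(C)=\C(x,u)$, then
\[ g(C)\leq(\deg x-1)(\deg u-1). \]

\begin{repgenus}
There is a constant $c'$, depending only on $M$ and the framing, such that $g(X_0(M(-,r)))\leq c'\cdot h(r)$ whenever $M(-,r)$ is hyperbolic.
\end{repgenus}

\begin{proof}
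We let the coefficients in Lemma~\ref{lemma:linear} vary. Give $\C^5$ the coordinates $(z,a_1,b_1,a_2,b_2)$, and let $W\subset V\times\C^5$ be defined by
\[ \tr K=z,\qquad A_1=a_1K-b_1I,\qquad A_2=a_2K-b_2I. \]
This set does not depend on $r$. The polynomial $f_k$ has degree $|k|-1$ for $k\neq0$, so the closed curve
\[ P_r=\{(z,f_{-q}(z),f_{-q-1}(z),f_p(z),f_{p-1}(z)):z\in\C\}\subset\C^5 \]
has degree at most $h(r)$. The cylinder $\C^{4n+4}\times P_r$ has the same degree, and so its intersection $W_r$ with $W$ satisfies $d(W_r)\leq d(W)\,h(r)$. By \eqref{eqn:R} and \eqref{eqn:CH}, forgetting the last five coordinates maps $W_r$ onto $R_r$. Extending $t$ so that it ignores these coordinates, we have $t(W_r)=X(M(-,r))$.

Let $C=X_0(M(-,r))$, and let $x$ be the function on $C$ of degree at most $d(V)$ found in \S\ref{section:gonality}. A general complex linear combination $u$ of the coordinates $I_{\alpha_i}$ is non-constant on $C$, and satisfies $\C(C)=\C(x,u)$ by the primitive element theorem. For general $w$, the set $C\cap\{u=w\}$ has $\deg (u|_C)$ points and misses the other components of $X(M(-,r))$. These points are thus isolated in $X(M(-,r))\cap\{u=w\}$. Since $u\circ t$ is linear, this last set is the image under $t$ of a hyperplane section of $W_r$. Lemma~\ref{lemma:count} gives $\deg (u|_C)\leq d(W)\,h(r)$, and Riemann's inequality gives $g(C)\leq d(V)\,d(W)\,h(r)$.
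\end{proof}

\begin{remark}
The order of growth is optimal. For $|k|>2$, the $-(k+2)$ filling of one cusp of the Whitehead link complement is hyperbolic. Baker and Petersen \cite{BP} show that its canonical component has genus $\lfloor\tfrac12|k-1|\rfloor-2$ if $k\equiv2\pmod 4$, and $\lfloor\tfrac12|k-1|\rfloor-1$ otherwise.
\end{remark}

\end{document}
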